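\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}_\ep}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PV}{\operatorname{P.V.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiphase fractional mean curvature flow]{Multiphase fractional mean curvature flow from strongly nonlocal Allen--Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a class of vector-valued fractional Allen--Cahn equations converges, for all times, to a weak solution of the fractional mean curvature flow of partitions. The result holds for every $s\in(0,\frac12)$, every dimension $n\ge2$, any number of phases and arbitrary data of bounded energy. We assume neither the existence of a smooth flow nor the convergence of the energies, and the fronts may meet at junctions and change topology. As a consequence, the multiphase flow exists globally for all strictly conditionally negative definite surface tensions that satisfy the strict triangle inequality. Every weak solution is a $C^{1,\gamma}$ two-phase interface on a dense open subset of its front, and satisfies the nonlocal Herring condition at conical triple junctions, although no junction condition is imposed.
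\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Allen--Cahn system
\begin{equation}\label{eq:pde}
\ep\,\partial_t u^\ep=\I[u^\ep]-\frac1{\ep^{2s}}\nabla W(u^\ep)\quad\text{in }\R^n\times(0,\infty),\ n\ge2,
\end{equation}
in the strongly nonlocal range $s\in(0,\frac12)$. The unknown is vector valued, the potential $W$ has $N\ge3$ wells, and
\[
\I[u](x)=\int_{\R^n}\big(u(x+z)-u(x)\big)K(z)\,dz,\qquad K(z)=|z|^{-n-2s}.
\]

For the scalar equation with a periodic potential, Hasani and Patrizi \cite{HP2} proved that nested layers move by fractional mean curvature plus an interaction term. Their theorem applies as long as this law has a smooth, strictly nested solution, and they point out the need for a weak formulation that survives singularities. Nesting is tied to the scalar setting. Grain boundaries, and dislocations with different Burgers vectors, are not ordered: they form networks and meet at junctions. To describe them one needs a system, and the comparison principle is then lost, both for \eqref{eq:pde} and for its limit.

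We give a weak formulation for the nonlocal motion of such networks, and prove that \eqref{eq:pde} converges to it globally in time, with no hypothesis on the evolution. To our knowledge this is the first sharp-interface limit for \eqref{eq:pde} that allows junctions, and the first existence theorem for the fractional mean curvature flow of general partitions.

\subsection{Setting of the problem and main results}

The wells $a_1,\dots,a_N\in\R^{N-1}$ are the vertices of a simplex $\Delta$. We put $\sigma_{ij}=|a_i-a_j|^2$ and assume the strict triangle inequality
\begin{equation}\label{eq:acute}
\sigma_{ik}<\sigma_{ij}+\sigma_{jk}\quad\text{for distinct }i,j,k.
\end{equation}
We use barycentric coordinates:
\[
u=\sum_ku_ka_k,\quad\sum_ku_k=1,\qquad-\nabla W(u)=\sum_kf_k(u)a_k,\quad\sum_kf_k=0 .
\]
Let $w\in C^\infty(\R)$ be a double well: $w(1-\theta)=w(\theta)$, $w>0$ in $(0,1)$, and $w(0)=w'(0)=0<w''(0)$. We assume that $W$ is smooth near $\Delta$ and that, for some $c>0$ and some nonempty open interval $J\subset(0,1)$, the following hold on $\Delta$ for every $k$:
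\begin{equation}\label{eq:W}
\begin{cases}
W(a_k)=0\quad\text{and}\quad W(u)\ge c\min_l|u-a_l|^2,\\
g_k(u):=f_k(u)+w'(u_k)\ge0,\\
g_k(u)\ge c\min_{j\ne k}(1-u_k-u_j)\quad\text{if }u_k\in J.
\end{cases}
\end{equation}
The standard quartic multiphase potential satisfies \eqref{eq:W}, and every simplex with \eqref{eq:acute} carries a potential that does; see Section \ref{sec:exintro}.

The layer $\phi:\R\to(0,1)$ is the solution of
\begin{equation}\label{eq:layer}
C_{n,s}\I_1[\phi]=w'(\phi),\quad\dot\phi>0,\quad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1,
\end{equation}
where $\I_1$ is $\I$ in dimension one and $C_{n,s}=\int_{\R^{n-1}}(1+|z|^2)^{-\frac{n+2s}2}dz$. We set $c_0^{-1}=\int_\R\dot\phi^2$.

To write the limit law, introduce the affine functions
\[
p_{ij}(u)=\frac{(u-a_j)\cdot(a_i-a_j)}{\sigma_{ij}},
\]
and for a set $F$ let $H[F](x)=\PV\int(\one_F(y)-\frac12)K(y-x)\,dy$. Given a moving partition $(E_k(t))$, put $u=\sum_ka_k\one_{E_k}$ and
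\begin{equation}\label{eq:Hij}
\begin{split}
H_{ij}(x,t)&=\PV\int_{\R^n}\Big(p_{ij}(u(y,t))-\frac12\Big)K(y-x)\,dy\\
&=H[E_i(t)](x)+\sum_{k\ne i,j}\frac{\sigma_{ij}+\sigma_{jk}-\sigma_{ik}}{2\sigma_{ij}}\int_{E_k(t)}K(y-x)\,dy .
\end{split}
\end{equation}
In \emph{multiphase fractional mean curvature flow}, the phase $E_i$ advances into $E_j$ with normal velocity
\begin{equation}\label{eq:law}
V_{ij}=c_0H_{ij}.
\end{equation}

\begin{defn}\label{def:weak}
Let $I$ be an open interval, let $E_1,\dots,E_N$ be disjoint open subsets of $\R^n\times I$, and let the \emph{front} $\Gamma$ be the complement of their union. We say that $E_i$ is \emph{touched from inside} at $z_0=(x_0,t_0)\notin E_i$ \emph{with speed} $V$ if there is a smooth $\varphi$ with
\[
\varphi(z_0)=0,\qquad\nabla\varphi(z_0)\ne0,\qquad\partial_t\varphi(z_0)=V|\nabla\varphi(z_0)|,
\]
and $\{\varphi>0,\ t\le t_0\}\subset E_i$ near $z_0$. The family $(E_k)$ is a \emph{weak solution} of \eqref{eq:law} if $|\Gamma(t)|=0$ for every $t\in I$ and, in every such situation,
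\begin{equation}\label{eq:weak}
V\ge c_0\min_{j\ne i}H_{ij}(z_0).
\end{equation}
\end{defn}

The energy of \eqref{eq:pde} is
\[
\mathcal E_\ep(u)=\frac14\iint|u(x)-u(y)|^2K(x-y)\,dx\,dy+\frac1{\ep^{2s}}\int W(u)\,dx .
\]
For maps with values in the wells it does not depend on $\ep$, and we then write $\mathcal E(u)$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:acute} and \eqref{eq:W}. Let $u^\ep$ solve \eqref{eq:pde} with measurable data $u_0^\ep:\R^n\to\Delta$ such that $u_0^\ep-a_N\in L^2$ and $\mathcal E_\ep(u_0^\ep)\le\Lambda$. Then
\begin{equation}\label{eq:holder}
\|u^\ep(t)-u^\ep(t')\|_{L^2(\R^n)}^2\le C\Lambda|t-t'|^{\frac{2s}{1+2s}}\qquad\text{for all }t,t'\ge0 .
\end{equation}
Every sequence $\ep\to0$ has a subsequence along which $u^\ep\to u$ in $C_{\rm loc}([0,\infty);L^2_{\rm loc})$, where $u=\sum_ka_k\one_{E_k}$ for a weak solution $(E_k)$ of \eqref{eq:law} on $(0,\infty)$. Moreover:
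\begin{enumerate}
\item[(i)] $u^\ep=a_k+O(\ep^{2s})$ locally uniformly in $E_k$;
\item[(ii)] $|\{x:\dist(x,\Gamma(t))<r\}|\le C\Lambda r^{2s}$ whenever $r^{1+2s}\le ct$;
\item[(iii)] $\mathcal E(u(t))\le\Lambda$ for all $t$, and $E_N(t)=\R^n$ for $t>C\Lambda^{\frac{1+2s}{n-2s}}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exist}
Let $(\sigma_{ij})$ be a symmetric matrix with zero diagonal that satisfies \eqref{eq:acute}, and suppose that $\sum\sigma_{ij}\xi_i\xi_j<0$ for all $\xi\ne0$ with $\sum\xi_i=0$. Consider any partition of $\R^n$ of finite energy whose first $N-1$ phases have finite measure. Then it is the initial value, in $L^1$, of a global weak solution of \eqref{eq:law} whose energy never exceeds the initial one.
\end{cor}

The next two theorems describe weak solutions. Fix $\gamma\in(0,2s)$. A point of $\Gamma$ is \emph{regular} if, near it and after a rotation, $\Gamma$ is a continuous graph $x_n=f(x',t)$ that separates two different phases, with $f(\cdot,t)$ bounded in $C^{1,\gamma}$. For $\theta\in(0,2\pi)$ let
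\[
\Theta(\theta)=\int_\theta^\pi\!\int_0^\infty\frac{\rho\,d\rho\,d\vartheta}{(1+\rho^2-2\rho\cos\vartheta)^{1+s}} .
\]

\begin{thm}\label{thm:structure}
Assume \eqref{eq:acute} and let $(E_k)$ be any weak solution.
\begin{enumerate}
\item[(i)] Every point at which a phase is touched from inside is regular. The regular points form a relatively open dense subset of $\Gamma$.
\item[(ii)] Suppose that, along a sequence $r\to0$, the maps $u(x_0+ry,t_0+r^{1+2s}\tau)$ converge in $L^1_{\rm loc}(\R^n\times(-\infty,0))$ to a static partition into three wedges $S_l\times\R^{n-2}$, occupied by distinct phases $l=i,j,k$. Then the angles $\theta_l$ of the planar sectors $S_l$ are the unique solution of
\begin{equation}\label{eq:herring}
\omega_i\Theta(\theta_i)=\omega_j\Theta(\theta_j)=\omega_k\Theta(\theta_k),\qquad\theta_i+\theta_j+\theta_k=2\pi,
\end{equation}
where $\omega_i=\frac12(\sigma_{ij}+\sigma_{ik}-\sigma_{jk})$, and cyclically. For equal tensions all three angles are $120^\circ$.
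\end{enumerate}
\end{thm}

For a set $F$ let $F^\delta=\{x\in F:\dist(x,\partial F)>\delta\}$.

\begin{thm}\label{thm:smooth}
Let $(F_k(t))_{0\le t\le T}$ be a classical solution of \eqref{eq:law} whose front is a smoothly moving closed smooth hypersurface, each component of which separates two different phases. Suppose that the data in Theorem \ref{thm:main} satisfy $u_0^\ep\to a_k$ uniformly on $F_k^\delta(0)$ for all $k$ and all $\delta>0$. Then $E_k(t)=F_k(t)$ for $0<t<T$. In particular the whole family $u^\ep$ converges on this interval.
\end{thm}

Three things are not proved here. We do not show uniqueness once junctions are present, even for short times. We do not show that the front has finite area. Finally, the collinear wells of \cite{HP2} violate \eqref{eq:acute}, so the theorem of that paper is not a special case of ours.

\subsection{Gradient flow formulation}

On partitions,
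\[
\mathcal E=\frac12\sum_{i<j}\sigma_{ij}\int_{E_i}\int_{E_j}K(x-y)\,dx\,dy .
\]
If $E_i$ advances into $E_j$ with velocity $V$, this energy decreases at the rate $\sigma_{ij}\int H_{ij}V$. So \eqref{eq:law} is formally its $L^2$-gradient flow with mobilities $c_0/\sigma_{ij}$, the same choice as in \cite{EO,LS}. If one takes $a_k=k\in\R$, the first line of \eqref{eq:Hij} gives exactly the coupled velocity of \cite{HP2}.

\subsection{Examples of admissible potentials}\label{sec:exintro}

For additive tensions $\sigma_{ij}=\omega_i+\omega_j$ with $\omega_k>0$, the potential
\begin{equation}\label{eq:quartic}
W(u)=\sum_k\omega_k\,u_k^2(1-u_k)^2
\end{equation}
satisfies \eqref{eq:W}. For $N=3$ it is the potential of Boyer and Lapuerta \cite{BL}, and it covers all tensions with \eqref{eq:acute}. For general tensions we obtain \eqref{eq:W} by smoothing $\frac12\min_k|u-a_k|^2$, a potential of the type used for dislocations in \cite{KCO}. Both examples are treated in Appendix \ref{sec:examples}.

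\subsection{Strategies and prior work}

For the local system, motion by mean curvature with Herring's condition was derived formally by Bronsard and Reitich \cite{BR}. Convergence was proved by Laux and Simon \cite{LS} assuming that the energies converge, and by Fischer and Marveggio \cite{FiM} as long as a classical flow exists. Laux and Takasao \cite{LT} recently obtained a Brakke flow for a specially designed $\ep$-dependent potential; see also \cite{DFWW} for planar systems. Weak solutions with equal tensions were constructed by Kim and Tonegawa \cite{KT}.

In the nonlocal case the two-phase flow has a level-set theory \cite{Im,CaSo,CMP}, and the limit of the scalar equation is the subject of \cite{HP1,HP2}. For partitions with junctions, the results we know of are stationary. Colombo and Maggi \cite{CM} studied minimizing clusters. Cesaroni and Novaga \cite{CN} found the angles \eqref{eq:herring} for stationary cones. The closest work is that of Gabard and Millot \cite{GM}. Extending \cite{MSW}, they proved that critical points of $\mathcal E_\ep$, for general potentials, converge to stationary partitions. That approach rests on an elliptic monotonicity formula, and we know of no counterpart for \eqref{eq:pde}.

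Our proof has three ingredients. First, by \eqref{eq:W} each coordinate $u_k^\ep$ is a supersolution of the scalar equation. When $2s<1$, a ball filled by one phase doubles its radius if the other phases are sparse around it. The energy bound lets us iterate this from scale $\ep$ to scale one at most points, which gives \eqref{eq:holder} and open phases. Second, the projection $p_{ij}(u^\ep)$ solves the scalar equation up to an error that is quadratic in the remaining coordinates. Third, a barrier at the scale of the layer shows that, where a phase is touched from inside, those coordinates are $O(\ep^{2s})$ for some $j$. Together these facts give \eqref{eq:weak} without any information on junctions.

Testing a front by smooth sets from inside is in the spirit of \cite{BS}. The barriers use the decaying shift of Fife and McLeod \cite{FM} and a corrector as in \cite{GoM,HP2}. The regularity proof follows the scheme of Caffarelli, Roquejoffre and Savin \cite{CRS}, with a growth lemma modeled on Silvestre's \cite{Si}. A stationary relative of our doubling lemma is the density estimate of Kwa\'snicki and Thompson \cite{KwT}.

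\subsection{Organization of the paper}

Section \ref{sec:fmc} contains elementary facts on weak solutions, and Section \ref{sec:heur} a formal derivation of the law. Sections \ref{sec:prelim} and \ref{sec:layer} deal with the system, the layer and the corrector. The barriers are built in Section \ref{sec:barriers}. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:structure} and \ref{sec:smooth}. Appendix \ref{sec:examples} constructs the potentials.

\subsection{Notations}

From now on $\alpha=2s$. Constants $c,C>0$ depend only on $n$, $s$, the wells and the potentials, and within a proof on the objects fixed there. They never depend on $\ep$. We write $x=(x',x_n)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $B_r'$ for balls of $\R^{n-1}$, and $Q_r=B_r\times(-r^{1+\alpha},0]$. The operator $\I^\rho$ is $\I$ with the integral restricted to $|z|<\rho$.

\emph{Rescaling by $r$} means the substitution $(x,t)\mapsto(rx,r^{1+\alpha}t)$. It preserves weak solutions, and turns $\ep$ into $\ep/r$ in \eqref{eq:pde}.

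Closed sets $Z_m$ \emph{converge} to a closed set $Z$ if every point of $Z$ is a limit of points of $Z_m$, and every compact set disjoint from $Z$ is disjoint from $Z_m$ for large $m$. This is Kuratowski convergence, and every sequence has a convergent subsequence.

\section{Motion of partitions by fractional mean curvature}\label{sec:fmc}

By \eqref{eq:acute} and the identity $p_{ij}+p_{ji}=1$, the numbers $p_{ij}(a_k)$ with $k\ne i,j$ lie in $(0,1)$. Let $\beta>0$ be the smallest of them. On $\Delta$ we then have
\begin{equation}\label{eq:pij}
u_i+\beta(1-u_i-u_j)\le p_{ij}(u)\le u_i+(1-u_i-u_j).
\end{equation}
Suppose that $E_i$ is touched from inside at $(x,t)$, and let $F$ be a measurable set that agrees with $\{\varphi(\cdot,t)>0\}$ near $x$. Then $H[F](x)$ is finite, and $p_{il}(u)\ge\one_F$ a.e.\ near $x$. Hence $H_{il}(x,t)$ is well defined in $(-\infty,+\infty]$, and \eqref{eq:pij} gives
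\begin{equation}\label{eq:lower}
H_{il}(x,t)\ge H[F](x)-\int_{F\setminus E_i(t)}K(y-x)\,dy+\beta\int_{F^c\setminus E_l(t)}K(y-x)\,dy .
\end{equation}
At a regular point between $E_i$ and $E_j$ this shows that $H_{il}=+\infty$ for $l\ne j$. Since $H_{ji}=-H_{ij}$, the two inequalities \eqref{eq:weak} for $E_i$ and $E_j$ then express \eqref{eq:law} in the viscosity sense.

Let $(E_k)$ be a weak solution. A point $x\notin\Gamma(t)$ stays in the same phase at nearby times, so $t\mapsto\one_{E_k(t)}$ is continuous in $L^1_{\rm loc}$. We shall use test functions that are nondecreasing in a parameter $m(t)$ of class $C^1$ only. This is allowed: replace $m(t)$ by $m(t_0)+(m'(t_0)+\eta)(t-t_0)$ and let $\eta\downarrow0$.

The next lemma shows that the first contact of a smooth moving subset of $E_i$ with $\Gamma$ is a touching from inside.

\begin{lem}\label{lem:first}
Let $F$ be open in space-time. If $F(t)\subset E_i(t)$ for all $t<t_0$ close to $t_0$, then $F(t_0)\subset E_i(t_0)$.
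\end{lem}

\begin{proof}
By openness, $F(t_0)$ meets no other phase. Suppose it contains $x\in\Gamma(t_0)$. Since $|\Gamma(t_0)|=0$, there is $y\in E_i(t_0)$ so close to $x$ that the ball with center $y$ and radius $\dist(y,\Gamma(t_0))$ is compactly contained in $F(t_0)$. Kept at rest, this ball touches $E_i$ from inside at a point near which $u(\cdot,t_0)=a_i$ a.e. There all $H_{il}$ equal $+\infty$, which contradicts \eqref{eq:weak}.
\end{proof}

We shall use twice the following estimate. If $G\ge0$ and $e$ is a unit vector, then
\begin{equation}\label{eq:gain}
\int_{B_\varrho(x+3\varrho e)}G\ge\frac{|B_\varrho|}2\quad\Longrightarrow\quad\int_{\R^n} G(y)K(y-x)\,dy\ge c\varrho^{-\alpha}.
\end{equation}
Fix $C_*\ge1$ such that $c_0H[B_R]>-C_*$ on $\partial B_R$ for all $R\ge\frac14$, and let $\tau_1=1/(8C_*)$.

\begin{lem}\label{lem:balls}
There is $\eta_1>0$ such that the following hold whenever $B_1\subset E_i(0)$.
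\begin{enumerate}
\item[(a)] $B_{1-C_*t}\subset E_i(t)$ for $0\le t\le\tau_1$.
\item[(b)] If $\int_0^{\tau_1}\min_k|B_6\setminus E_k(t)|\,dt\le\eta_1$, then $B_2\subset E_i(\tau_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b:[0,\tau_1]\to[0,4/\tau_1]$ be continuous, and let $R'=-C_*+b$ with $R(0)\in[\frac78,1)$. Then $\frac34\le R\le5$. Suppose that $\overline B_{R(t)}$ meets $\Gamma(t)$ for a first time, at $x$. Lemma \ref{lem:first}, \eqref{eq:weak} and \eqref{eq:lower} give
\begin{equation}\label{eq:bcontact}
b(t)>c_0\beta\int_{E_i(t)\setminus B_{R(t)}}K(y-x)\,dy .
\end{equation}
This is impossible if $b=0$. Letting $R(0)\to1$ proves (a).

For (b), put $D(t)=|B_6\setminus E_i(t)|$ and, for a small $\varrho$,
\begin{equation}\label{eq:b}
b(t)=\frac4{\tau_1}\min\Big\{1,\Big(2-\frac{8D(t)}{|B_\varrho|}\Big)_+\Big\}.
\end{equation}
At a first contact $b(t)>0$, so $E_i(t)$ covers three quarters of the ball $B_\varrho(x+3\varrho x/|x|)\subset B_6\setminus B_{R(t)}$. By \eqref{eq:gain} this contradicts \eqref{eq:bcontact}, once $\varrho$ is fixed small enough. So there is no contact.

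By (a), the minimum in (b) is attained at $k=i$ whenever it is smaller than $|B_{1/2}|$. Hence, if $\eta_1$ is small, $D(t)\le|B_\varrho|/8$ for at least half of the times. Then $R(\tau_1)>2$.
\end{proof}

\section{Heuristics}\label{sec:heur}

This section is not used in the proofs. Near an interface between $E_i$ and $E_j$, with signed distance $d$ positive in $E_i$, we expect $u^\ep\simeq a_j+\phi(d/\ep)(a_i-a_j)$. The tails of the other phases produce coordinates $u_k^\ep$ of size $\ep^\alpha$, and these enter \eqref{eq:pde} at order one. They drop out when the system is projected on $a_i-a_j$, because this vector is an eigenvector of $D^2W$ along the edge. Writing $p_{ij}(u^\ep)\simeq(\phi+\ep^\alpha\psi)(d/\ep)$, we find
\[
V_{ij}\dot\phi-C_{n,s}\I_1[\psi]+w''(\phi)\psi\simeq H_{ij}.
\]
Integration against $\dot\phi$ gives \eqref{eq:law}.

At distance $r$ from a junction, $H_{ij}$ is of order $r^{-\alpha}$ unless the angles satisfy \eqref{eq:herring}. The angle condition is therefore contained in the law on the interfaces. For classical curvature this fails, since any three half-lines have curvature zero.

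\section{Preliminary results on the system}\label{sec:prelim}

\begin{prop}\label{prop:exist}
For data as in Theorem \ref{thm:main}, \eqref{eq:pde} has a unique mild solution with values in $\Delta$. It is smooth for $t>0$, satisfies $|\nabla u^\ep|\le C/\ep$ for $t\ge\ep^{1+\alpha}$, and
\begin{equation}\label{eq:energy}
\mathcal E_\ep(u^\ep(t))+\ep\int_0^t\!\!\int_{\R^n}|\partial_tu^\ep|^2\le\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Rescale so that $\ep=1$, and let $\lambda=\max_{[0,1]}|w''|$. Since $f_k\ge-w'(u_k)\ge-\lambda u_k$, the map $\Pi(u)=u-\lambda^{-1}\nabla W(u)$ sends $\Delta$ into itself. The right side of
\[
u(t)=e^{-\lambda t}e^{t\I}u_0+\int_0^t\lambda e^{-\lambda(t-\tau)}e^{(t-\tau)\I}\,\Pi(u(\tau))\,d\tau
\]
is an average of points of $\Delta$. So Picard iteration converges among $\Delta$-valued maps. For $t>0$ the formula gains $\alpha/2$ derivatives in the H\"older scale, and iteration gives smoothness with uniform bounds for $t\ge1$. Finally $\nabla W(a_N)=0$, as the next proof shows, so $\nabla W(u)\in L^\infty_{\rm loc}([0,\infty);L^2)$. Since $u_0-a_N\in H^s$, we get $\partial_tu,\I[u]\in L^2_{\rm loc}([0,\infty);L^2)$. Testing with $\partial_tu$ gives \eqref{eq:energy}.
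\end{proof}

For scalar functions define
\[
\A[v]=\ep\,\partial_tv-\I[v]+\ep^{-\alpha}w'(v).
\]

\begin{lem}\label{lem:scalar}
The solution satisfies
\[
\A[u_k^\ep]=\ep^{-\alpha}g_k(u^\ep)\ge0,\qquad\big|\A[p_{ij}(u^\ep)]\big|\le C\ep^{-\alpha}(1-u_i^\ep-u_j^\ep)^2 .
\]
\end{lem}

\begin{proof}
The first identity is \eqref{eq:pde} in barycentric coordinates. Let $e=a_i-a_j$. Then $\A[p_{ij}(u^\ep)]=\ep^{-\alpha}G(u^\ep)$, with $G=w'(p_{ij})-\nabla W\cdot e/|e|^2$.

At a point $a_j+\theta e$ of the edge, $\sum_kg_k=w'(\theta)+w'(1-\theta)=0$. So all $g_k$ vanish there, which means that $\nabla W(a_j+\theta e)=w'(\theta)e$. Differentiating in $\theta$ gives $D^2W\,e=w''(\theta)e$. Hence $G$ and $\nabla G=(w''(p_{ij})e-D^2W\,e)/|e|^2$ both vanish on the edge. The distance from $u\in\Delta$ to the edge is at most $C(1-u_i-u_j)$, and Taylor's formula concludes the proof.
\end{proof}

\section{The phase transition and the corrector}\label{sec:layer}

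\subsection{The phase transition}

By \cite{CS,PSV}, problem \eqref{eq:layer} has a unique solution, and
\begin{equation}\label{eq:decay}
0<\dot\phi(\xi)\le C\langle\xi\rangle^{-1-\alpha},\qquad|\phi(\xi)-\one_{\{\xi>0\}}|\le C\langle\xi\rangle^{-\alpha}.
\end{equation}
Since $w$ is smooth, all derivatives of $\phi$ are bounded.

Let $\kappa=w''(0)/2$, and fix $\delta_0\in(0,\frac18)$ such that $w''\ge\kappa$ within distance $3\delta_0$ of $\{0,1\}$. Since $\dot\phi$ has a positive lower bound where $\delta_0\le\phi\le1-\delta_0$, there is $C_1\ge1$ such that
\begin{equation}\label{eq:FM}
w'(\phi-m)-w'(\phi)\le(C_1\dot\phi-\kappa)m\quad\text{for }0\le m\le2\delta_0,\qquad\kappa-w''(\phi)\le C_1\dot\phi .
\end{equation}

\begin{lem}\label{lem:consist}
Suppose that $|d(x+z)-d(x)-\nu\cdot z|\le A|z|^2$ for $|z|<\rho$, where $|\nu|=1$. With $\xi=d(x)/\ep$,
\[
\Big|\I^\rho\big[\phi(d/\ep)\big](x)-\ep^{-\alpha}w'(\phi(\xi))+\int_{|z|>\rho}\big(\phi(\xi+\nu\cdot z/\ep)-\phi(\xi)\big)K(z)\,dz\Big|\le CA\rho^{1-\alpha}.
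\]
\end{lem}

\begin{proof}
By \eqref{eq:layer} and Fubini's theorem, $\ep^{-\alpha}w'(\phi(\xi))=\int_{\R^n}(\phi(\xi+\nu\cdot z/\ep)-\phi(\xi))K\,dz$. The left side is therefore at most
\begin{multline*}
\int_{|z|<\rho}\big|\phi(d(x+z)/\ep)-\phi(\xi+\nu\cdot z/\ep)\big|K\,dz\\
\le\int_\R\dot\phi(\zeta)\int_{\{|z|<\rho,\ |\nu\cdot z-\ep(\zeta-\xi)|\le A|z|^2\}}K\,dz\,d\zeta .
\end{multline*}
The inner domain meets the shell $r/2<|z|\le r$ in a set of measure at most $CAr^{n+1}$. Sum over $r=2^{-l}\rho$ and use $\int\dot\phi=1$.
\end{proof}

In particular, for $\Phi_R(x)=\phi((R-|x|)/\ep)$ with $\frac34\le R\le5$ and $\ep\le1$,
\begin{equation}\label{eq:ballphi}
\big|\I[\Phi_R]-\ep^{-\alpha}w'(\Phi_R)\big|\le C_0\quad\text{in }\R^n .
\end{equation}
For $|x|\ge\frac14$ this is the lemma with $\rho=\frac18$. For $|x|<\frac14$ both terms are bounded, by \eqref{eq:decay}.

\subsection{The corrector}

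Let $\mathcal L\psi=-C_{n,s}\I_1[\psi]+w''(\phi)\psi$, so that $\mathcal L\dot\phi=0$. Call $h\in C(\R)$ \emph{admissible} if it has the same finite limit at $\pm\infty$ and $\int h\dot\phi>0$.

\begin{lem}\label{lem:corrector}
If $h$ is admissible, there are $\theta>0$ and a smooth $\psi$, bounded together with its derivatives, such that $\mathcal L\psi+\theta\dot\phi\le h$.
\end{lem}

\begin{proof}
The operator $\mathcal L$ is self-adjoint in $L^2(\R)$. It is a relatively compact perturbation of the invertible operator $-C_{n,s}\I_1+w''(0)$, so it is Fredholm. For $\chi\in C_c^\infty$,
\[
\langle\mathcal L\chi,\chi\rangle=\frac{C_{n,s}}2\iint\Big(\frac{\chi}{\dot\phi}(\xi)-\frac{\chi}{\dot\phi}(\zeta)\Big)^2\frac{\dot\phi(\xi)\dot\phi(\zeta)}{|\xi-\zeta|^{1+\alpha}}\,d\xi\,d\zeta .
\]
By density and Fatou's lemma, the kernel of $\mathcal L$ is $\R\dot\phi$.

Let $\mu=\int h\dot\phi$, and choose a constant $\psi_1$ so that $h_1=h-\mu-\psi_1w''(\phi)$ vanishes at $\pm\infty$. Since $\int w''(\phi)\dot\phi=0$, we have $\int h_1\dot\phi=0$. Choose $h_2\in C_c^\infty$ with $\int h_2\dot\phi=0$ and $|h_2-h_1|\le\mu/2$, and solve $\mathcal L\psi_2=h_2$. By bootstrap, $\psi_2\in H^k$ for all $k$. Then $\psi=\psi_1+\psi_2$ satisfies $\mathcal L\psi\le h-\mu/2$, and we take $\theta=\mu/(2\max\dot\phi)$.
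\end{proof}

\section{Construction of barriers}\label{sec:barriers}

\subsection{Expanding balls}

The first barrier gives the diffuse version of Lemma \ref{lem:balls}.

\begin{lem}\label{lem:double}
There are $\tau_0,\eta_0,\ep_0\in(0,1)$ with the following property. Let $\ep\le\ep_0$, and let $v:\R^n\times[0,\tau_0]\to[0,1]$ be smooth, with $\A[v]\ge0$ and $v(\cdot,0)\ge1-\delta_0$ in $B_1$.
\begin{enumerate}
\item[(a)] In $B_{1/2}$ we have $v\ge1-2\delta_0$ for $0\le t\le\tau_0$, and $v\ge1-C\ep^\alpha>1-\delta_0$ for $\tau_0/4\le t\le\tau_0$.
\item[(b)] If $\int_0^{\tau_0}\iint_{B_6\times B_6}|v(x,t)-v(y,t)|^2\le\eta_0$, then $v(\cdot,\tau_0)\ge1-\delta_0$ in $B_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=1+(C_0+1)/\kappa$ and $\tau_0=1/(16C_1M)$. For a continuous $b:[0,\tau_0]\to[0,4/\tau_0]$ define
\[
m(t)=\delta_0\exp\Big(-\frac{\kappa t}{2\ep^{1+\alpha}}\Big)+M\ep^\alpha,\qquad R(t)=\frac78+\int_0^t\big(b-C_1\ep^{-\alpha}m\big),
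\]
and $\underline v=\Phi_{R(t)}-m(t)$. For small $\ep$ we have $m\le2\delta_0$ and $\int_0^{\tau_0}C_1\ep^{-\alpha}m\le\frac18$, so $\frac34\le R\le5$. By \eqref{eq:ballphi} and \eqref{eq:FM},
\[
\A[\underline v]\le R'\dot\phi-\ep m'+C_0+\ep^{-\alpha}(C_1\dot\phi-\kappa)m\le b\dot\phi-1,
\]
where $\dot\phi$ is evaluated at $(R-|x|)/\ep$. Also $\underline v<v$ at $t=0$, and $\underline v<0$ for large $|x|$. If $\underline v$ touches $v$ for a first time, at $(x,t)$, then
\begin{equation}\label{eq:contact}
0\le\int(v-\underline v)(y,t)K(y-x)\,dy\le b(t)\dot\phi-1 .
\end{equation}
For $b=0$ this is impossible. So $v>\underline v$, and (a) follows from \eqref{eq:decay}.

For (b), define $b$ by \eqref{eq:b}, with $\tau_0$ in place of $\tau_1$ and with $D(t)=\int_{B_6}(1-v)$. At a first contact, \eqref{eq:contact} forces $D(t)<|B_\varrho|/4$ and $||x|-R|\le C\ep$. If $\ep/\varrho$ is small, then $\underline v\le\frac14$ on the ball $B_\varrho(x+3\varrho x/|x|)$. So $v-\underline v$ has average at least $\frac12$ there. By \eqref{eq:gain} this contradicts \eqref{eq:contact}, if we fix first $\varrho$ and then $\ep_0$ small enough. Hence $v>\underline v$.

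By (a), for $t\ge\tau_0/4$,
\[
D(t)\le C\ep^\alpha+C\Big(\iint_{B_6\times B_6}|v(x,t)-v(y,t)|^2\Big)^{1/2}.
\]
If $\eta_0$ and $\ep_0$ are small, it follows that $b=4/\tau_0$ for at least half of the times. Then $R(\tau_0)\ge\frac{11}4$, which gives (b).
\end{proof}

We now iterate over scales. Define the \emph{transition set}
\[
\Gamma^\ep=\{(x,t):t>0,\ \max_ku_k^\ep(x,t)\le1-\delta_0\}.
\]
A connected set that avoids $\Gamma^\ep$ lies in one of the disjoint open sets $\{u_i^\ep>1-\delta_0\}$.

\begin{lem}\label{lem:iterate}
Let $t_0\ge\ep^{1+\alpha}$, $r_l=2^l\ep/\ep_0$ and $t_{l+1}=t_l+\tau_0r_l^{1+\alpha}$. For each $l\ge0$ there is a set $Z_l$ with $|Z_l|\le C\Lambda r_l^\alpha$ and the following property. If $x\notin Z_l$, then for some $i$
\[
u_i^\ep(x,t_0)\ge1-\delta_0\qquad\text{and}\qquad u_i^\ep(\cdot,t_l)\ge1-\delta_0\ \text{ in }B_{r_l}(x).
\]
\end{lem}

\begin{proof}
Let $Z_0$ be the $r_0$-neighborhood of $\Gamma^\ep(t_0)$. By the gradient bound, $W(u^\ep)\ge c$ on the ball of radius $c\ep$ around each point of $\Gamma^\ep(t_0)$. Vitali's covering lemma and \eqref{eq:energy} give $|Z_0|\le C\int W(u^\ep)\le C\Lambda\ep^\alpha$. This settles $l=0$.

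Next let $Z_{l+1}=Z_l\cup\{G_l>\eta_0\}$, where
\[
G_l(x)=r_l^{-2n-1-\alpha}\int_{t_l}^{t_{l+1}}\!\!\iint_{B_{6r_l}(x)^2}\sum_k|u_k^\ep(y,t)-u_k^\ep(y',t)|^2\,dy\,dy'\,dt .
\]
Fubini's theorem and \eqref{eq:energy} give $\int G_l\,dx\le C\Lambda r_l^\alpha$, and these bounds form a geometric series. For $x\notin Z_{l+1}$, apply Lemma \ref{lem:double}(b) to $u_i^\ep$ rescaled by $r_l$ around $(x,t_l)$.
\end{proof}

\subsection{A barrier at the scale of the layer}\label{sec:micro}

Let $z_0=(0,t_0)$ and $0<r<t_0$. Let $d$ be smooth on $\overline B_{2r}\times[t_0-r,t_0+r]$ with $|\nabla d|=1$, and put $V=\partial_td(z_0)$ and $\nu=\nabla d(z_0)$. Given $\lambda_\ep\to0$ and $t_\ep'\to t_0$, set
\[
\xi^\ep=\frac{d+\lambda_\ep}\ep,\qquad\phi^\ep=\phi(\xi^\ep),\qquad\mathcal C_\ep=\overline B_{2r}\times[t_0-r,t_\ep'] .
\]
Let $v^\ep:\R^n\times(0,\infty)\to[0,1]$ be smooth functions with $v^\ep\to v$ in $C_{\rm loc}((0,\infty);L^2_{\rm loc})$. We say that points $z_\ep\in\mathcal C_\ep$ form a \emph{contact sequence} for $v^\ep$ if $z_\ep\to z_0$, the numbers $\xi^\ep(z_\ep)$ are bounded, and for some $M>0$
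\[
v^\ep-\phi^\ep\ge-M\ep^\alpha\ \text{ on }\mathcal C_\ep,\qquad(v^\ep-\phi^\ep)(z_\ep)\le M\ep^\alpha .
\]
The next lemma uses no equation for $v^\ep$.

\begin{lem}\label{lem:touch}
Suppose that $v^\ep$ has a contact sequence, and let $h$ be admissible. Then, along a subsequence, there is a contact sequence $\hat z_\ep$ with $\xi^\ep(\hat z_\ep)\to\hat\xi$ such that, for all $\rho\in(0,r)$,
\begin{equation}\label{eq:touch}
\limsup_{\ep\to0}\A[v^\ep](\hat z_\ep)\le h(\hat\xi)+V\dot\phi(\hat\xi)-\int_{|y|>\rho}\Big(v(y,t_0)-\frac12\Big)K(y)\,dy+C\rho^{1-\alpha}.
\end{equation}
The constant $C$ does not depend on $h$ or $\rho$.
\end{lem}

\begin{proof}
Write $z_\ep=(x_\ep,t_\ep)$ for the given sequence, and assume $\xi^\ep(z_\ep)\to\xi_0$. Use the variables $x=x_\ep+\ep y$, $t=t_\ep+\ep^{1+\alpha}\tau$, and let $q_\ep=\ep^{-\alpha}(v^\ep-\phi^\ep)$. Then $q_\ep\ge-M$ on the image of $\mathcal C_\ep$, and $q_\ep(0,0)\le M$. Moreover $\xi^\ep\to\xi(y):=\xi_0+\nu\cdot y$, locally uniformly in $(y,\tau)$.

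Take $\psi$ and $\theta$ from Lemma \ref{lem:corrector}. For $-T\le\tau\le0$ define
\[
m(\tau)=(M+\|\psi\|_\infty)e^{-\kappa(\tau+T)},\qquad\ell(\tau)=\int_{-T}^\tau(\theta-C_1m),
\]
\[
P(y,\tau)=\psi(\xi(y))+\ell(\tau)\dot\phi(\xi(y))-m(\tau)-e^{C_2\tau}\langle y\rangle^{s}.
\]
Since $s<\alpha$, the function $\I[\langle y\rangle^s]$ is bounded. So we can fix $C_2$ such that $e^{C_2\tau}\langle y\rangle^s$ is a supersolution for $\partial_\tau-\I+w''(\phi(\xi))$. By \eqref{eq:FM},
\begin{equation}\label{eq:P}
\big(\partial_\tau-\I+w''(\phi(\xi))\big)P\le\mathcal L\psi+(\theta-C_1m)\dot\phi+(\kappa-w''(\phi))m\le h(\xi).
\end{equation}
As $T\to\infty$ we have $\ell(0)\to\infty$. Fix $T$ with $P(0,0)>M$. On the other hand, $P<-M$ at $\tau=-T$, and also for $|y|$ large. Hence $P$ touches $q_\ep$ from below for a first time, at a point $(\hat y_\ep,\hat\tau_\ep)$ in a fixed bounded set. The corresponding points $\hat z_\ep=(\hat x_\ep,\hat t_\ep)$ form a contact sequence, and we may assume $\xi^\ep(\hat z_\ep)\to\hat\xi$.

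At these points $q_\ep=P$, $\partial_\tau q_\ep\le\partial_\tau P$, and $\I^{\rho/\ep}[q_\ep]\ge\I^{\rho/\ep}[P]=\I[P]+o(1)$. By \eqref{eq:P}, at $\hat z_\ep$,
\[
\ep\,\partial_t(v^\ep-\phi^\ep)-\I^\rho[v^\ep-\phi^\ep]+\ep^{-\alpha}\big(w'(v^\ep)-w'(\phi^\ep)\big)\le h(\hat\xi)+o(1).
\]
At the same points $\ep\,\partial_t\phi^\ep\to V\dot\phi(\hat\xi)$, and Lemma \ref{lem:consist} gives
\[
-\I^\rho[\phi^\ep]+\ep^{-\alpha}w'(\phi^\ep)\le\int_{|z|>\rho}\Big(\frac12-\phi(\hat\xi)\Big)K\,dz+C\rho^{1-\alpha}+o(1).
\]
The remaining part of $\A[v^\ep](\hat z_\ep)$ is
\[
-\int_{|z|>\rho}\big(v^\ep(\hat x_\ep+z,\hat t_\ep)-v^\ep(\hat z_\ep)\big)K\,dz\longrightarrow-\int_{|z|>\rho}\big(v(z,t_0)-\phi(\hat\xi)\big)K\,dz .
\]
Adding these relations gives \eqref{eq:touch}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\emph{Step 1: continuity in time.} If $0\le t-t_0\le C\ep^{1+\alpha}$, then \eqref{eq:energy} gives
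\[
\|u^\ep(t)-u^\ep(t_0)\|_2^2\le\Lambda(t-t_0)/\ep\le C\Lambda(t-t_0)^{\frac\alpha{1+\alpha}} .
\]
By the triangle inequality it remains to treat $t_0\ge\ep^{1+\alpha}$ and $t\in[t_l,t_{l+1}]$ with $l\ge1$, in the notation of Lemma \ref{lem:iterate}. Then $r_l^{1+\alpha}\le C(t-t_0)$.

If $x\notin Z_l$, Lemmas \ref{lem:iterate} and \ref{lem:double}(a) give an index $i$ with $u_i^\ep\ge\frac34$ at both $(x,t_0)$ and $(x,t)$. Where $u_i\ge\frac34$ we have $|u-a_i|^2\le CW(u)$. Therefore
\[
\|u^\ep(t)-u^\ep(t_0)\|_2^2\le C|Z_l|+C\Lambda\ep^\alpha\le C\Lambda r_l^\alpha ,
\]
which proves \eqref{eq:holder}.

\smallskip
\emph{Step 2: the phases.} By \eqref{eq:holder}, \eqref{eq:energy} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}([0,\infty);L^2_{\rm loc})$ to a map $u$ with values in the wells. Fatou's lemma gives $\mathcal E(u(t))\le\Lambda$. We may also assume that $\Gamma^\ep$ converges to a relatively closed set $\Gamma\subset\R^n\times(0,\infty)$.

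A point outside $\Gamma$ has a neighborhood on which $u_i^\ep>1-\delta_0$ for small $\ep$. The index $i$ does not depend on $\ep$, by the $L^2$ convergence. This divides the complement of $\Gamma$ into disjoint open sets $E_1,\dots,E_N$. Lemma \ref{lem:double}(a), rescaled by a small fixed radius, gives (i).

Let $r^{1+\alpha}\le ct$ with $c$ small. For small $\ep$, choose $l$ with $4r\le r_l<8r$, and choose $t_0\ge t/2$ so that $t=(t_l+t_{l+1})/2$. If $x\notin Z_l$, then by Lemma \ref{lem:double}(a) the set $\Gamma^\ep$ avoids $B_{2r}(x)\times[t-\tau_0r^{1+\alpha},t+\tau_0r^{1+\alpha}]$. So a point $x$ with $\dist(x,\Gamma(t))<r$ belongs to $Z_l$ for all small $\ep$. Fatou's lemma gives (ii).

In particular $|\Gamma(t)|=0$ for every $t>0$, and $u(t)=\sum_ka_k\one_{E_k(t)}$. If $\Gamma(t)\ne\emptyset$, then (ii) with $r^{1+\alpha}=ct$ gives $r^{n-\alpha}\le C\Lambda$. So after the time stated in (iii) a single phase remains. It is $E_N$, because $u(t)-a_N\in L^{2n/(n-\alpha)}$ by Sobolev's inequality.

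\smallskip
\emph{Step 3: a first contact sequence.} Let $E_i$ be touched from inside at $z_0=(0,t_0)$ with speed $V$. Replace $\varphi$ by $\varphi-|x|^4-(t-t_0)^2$, and let $d(\cdot,t)$ be the signed distance to its zero set, positive where $\varphi>0$. For small $r$, the function $d$ is as in Section \ref{sec:micro}, and on its domain
\begin{equation}\label{eq:strict}
\{d\ge0,\ t\le t_0\}\setminus\{z_0\}\subset E_i .
\end{equation}
Since $z_0\in\partial E_i\subset\Gamma$, there are points $z_\ep'=(x_\ep',t_\ep')\in\Gamma^\ep$ that converge to $z_0$. They define the cylinders $\mathcal C_\ep$. For $\eta>0$ let
\[
\mathcal D=\big((\overline B_{2r}\setminus B_r)\times[t_0-r,t_0+\eta]\big)\cup\big(\overline B_{2r}\times\{t_0-r\}\big).
\]
If $\eta$ is small, $\mathcal D\cap\{d\ge-2\eta\}$ is a compact subset of $E_i$. By (i) and \eqref{eq:decay}, for $M$ large and all $\lambda\le\eta$, the inequality
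\begin{equation}\label{eq:slide}
u_i^\ep\ge\phi\big((d+\lambda)/\ep\big)-M\ep^\alpha
\end{equation}
holds strictly on $\mathcal D$.

On $\mathcal C_\ep$, \eqref{eq:slide} holds for very negative $\lambda$. For each fixed $\lambda>0$ it fails at $z_\ep'$ when $\ep$ is small. Let $\lambda_\ep$ be the largest $\lambda$ for which it holds on $\mathcal C_\ep$. Then $\limsup\lambda_\ep\le0$, and there is equality at some $z_\ep\in\mathcal C_\ep\setminus\mathcal D$. At this point Lemma \ref{lem:consist} with $\rho=r$, together with \eqref{eq:FM}, gives
\[
0\le\A[u_i^\ep]\le C+M\big(C_1\dot\phi(\xi^\ep)-\kappa\big),
\]
with $C$ independent of $M$. If $M\kappa\ge2C$, it follows that $\xi^\ep(z_\ep)$ is bounded.

Thus $u_i^\ep(z_\ep)$ stays away from $1$. A limit point of $z_\ep$ therefore lies outside $E_i$, and it satisfies $d\ge0$ and $t\le t_0$. By \eqref{eq:strict}, $z_\ep\to z_0$ and $\lambda_\ep\to0$. So $z_\ep$ is a contact sequence for $u_i^\ep$.

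\smallskip
\emph{Step 4: only one other phase is present.} Let $h=h_0-C_3$. Here $C_3$ exceeds the sum of the absolute values of the last three terms in \eqref{eq:touch}, for $\rho=r/2$ and all $\hat\xi$. The function $h_0\ge0$ is continuous, has compact support in $\phi^{-1}(J)$, and is so large that $h$ is admissible.

Apply Lemma \ref{lem:touch} to $u_i^\ep$. Since $\A[u_i^\ep]=\ep^{-\alpha}g_i(u^\ep)\ge0$, we obtain $h_0(\hat\xi)>0$ and $g_i(u^\ep(\hat z_\ep))\le C\ep^\alpha$. The first fact gives $u_i^\ep(\hat z_\ep)\in J$ for small $\ep$. By \eqref{eq:W}, there is $j\ne i$ such that, along a subsequence,
\[
1-u_i^\ep-u_j^\ep\le C\ep^\alpha\quad\text{at }\hat z_\ep .
\]
By \eqref{eq:pij}, $\hat z_\ep$ is then a contact sequence for $v^\ep=p_{ij}(u^\ep)$.

\smallskip
\emph{Step 5: the velocity.} Along \emph{any} contact sequence for $v^\ep$, \eqref{eq:pij} and \eqref{eq:slide} give
\[
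\beta(1-u_i^\ep-u_j^\ep)\le v^\ep-u_i^\ep\le C\ep^\alpha .
\]
By Lemma \ref{lem:scalar}, $\A[v^\ep]=O(\ep^\alpha)$ along it. Let $A>V/c_0$. Then $h=A-V\dot\phi$ is admissible, and Lemma \ref{lem:touch} yields
\[
\int_{|y|>\rho}\Big(p_{ij}(u(y,t_0))-\frac12\Big)K(y)\,dy\le A+C\rho^{1-\alpha}.
\]
Let $\rho\to0$ and then $A\downarrow V/c_0$. We get $c_0H_{ij}(z_0)\le V$, which is \eqref{eq:weak}. \qed

\begin{proof}[Proof of Corollary \ref{cor:exist}]
The matrix $\frac12(\sigma_{iN}+\sigma_{jN}-\sigma_{ij})_{i,j<N}$ is positive definite. So it is the Gram matrix of a basis $a_1,\dots,a_{N-1}$ of $\R^{N-1}$. With $a_N=0$ we have $\sigma_{ij}=|a_i-a_j|^2$. Take $W$ from Proposition \ref{prop:general}, and apply Theorem \ref{thm:main} with $u_0^\ep$ equal to the given partition. Any other value of $c_0>0$ is obtained by rescaling time.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

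\subsection{Clearing out and growth}

\begin{lem}\label{lem:clear}
Let $(E_k^m)$ be weak solutions, $U\subset\R^n$ a bounded open set and $I$ a bounded open interval. If $\int_I\min_k|U\setminus E_k^m(t)|\,dt\to0$, then each compact subset of $U\times I$ is disjoint from $\Gamma^m$ for large $m$.
\end{lem}

\begin{proof}
Let $k_m(t)$ be the least minimizing index, and let $Z_m$ be the set of $(x,t)\in U\times I$ with $x\notin E^m_{k_m(t)}(t)$. Then $|Z_m|\to0$. Call $(x,t)\notin\Gamma^m$ \emph{good} if
\[
\big|Z_m\cap\big(B_{6r}(x)\times(t,t+r^{1+\alpha})\big)\big|\le\eta_1r^{n+1+\alpha}\quad\text{for all }r>0 .
\]
By the weak $L^1$ bound for the parabolic maximal function, the measure of the points that are not good tends to zero.

Fix a small $\rho$, and let $(x,t)$ be a good point near the compact set. For large $l$, the ball $B_{2^{-l}\rho}(x)$ lies in one phase at time $t$. Apply Lemma \ref{lem:balls}(b) $l$ times, and then Lemma \ref{lem:balls}(a). With $T=\tau_1\sum_{p\ge1}(2^{-p}\rho)^{1+\alpha}$, we find that $\Gamma^m$ avoids
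\[
B_{\rho/2}(x)\times\big[t+T,\ t+T+\tfrac12\tau_1\rho^{1+\alpha}\big].
\]
For large $m$ these cylinders cover the compact set.
\end{proof}

For functions on $\R^{n-1}$ let $\mathcal Jb(x')=\PV\int(b(y')-b(x'))|y'-x'|^{-n-\alpha}dy'$. This is a negative multiple of the fractional Laplacian of order $1+\alpha$. Let $G(p)=\int_0^p(1+q^2)^{-\frac{n+\alpha}2}dq$. If $b$ has bounded $C^2$ norm and $a\to0$, integration in $y_n$ gives, at the point of the graph over $x'$,
\begin{equation}\label{eq:graph}
H[\{x_n<ab\}]=\PV\int G\Big(a\frac{b(y')-b(x')}{|y'-x'|}\Big)\frac{dy'}{|y'-x'|^{n-1+\alpha}}=a\mathcal Jb(x')+O(a^3).
\end{equation}

\begin{lem}\label{lem:growth}
There is $\delta_1>0$ with the following property. Let $0<\delta\le\delta_1$, $\eta>0$ and $0<T\le3$. Assume that for $0\le t\le T$
\[
B_8\cap\{x_n<0\}\subset E_i(t),\qquad\int_{\{y_n<0\}\setminus E_i(t)}K(y)\,dy\le\eta .
\]
Put $\mu(t)=\min\big\{\delta,\ \min_{l\ne i}|(B_8\cap\{x_n>\delta\})\setminus E_l(t)|\big\}$. Then, for $0\le t\le T$,
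\[
E_i(t)\supset\Big\{|x'|\le1,\ -1<x_n<c\int_0^t\mu-C\eta\Big\}.
\]
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_2';[0,1])$ with $\zeta=1$ on $B_1'$. The function $\mathcal J\zeta$ is continuous, and positive where $\zeta=0$. So $\mathcal J\zeta\ge c-C\zeta$ on $\overline{B_2'}$. By \eqref{eq:graph}, the subgraph of $m\zeta$ has $H\ge-Cm\zeta$ over $\overline{B_2'}$ for $0\le m\le\delta_1$.

Let $m'=c_1\mu-C_4m$ with $m(0)=0$ and $c_1\le\frac13$. Then $c_1e^{-3C_4}\int_0^t\mu\le m(t)\le\delta$. Set
\[
b=m(t)\zeta(x')-C_4\eta(1+t),\qquad F(t)=\{x_n<b\}.
\]
The set $\overline{F(t)}\cap\{x_n\ge0\}$ lies in $B_2'\times[0,\delta]$ and is empty at $t=0$. Suppose that it meets $\Gamma(t)$ for a first time. By Lemma \ref{lem:first}, $E_i$ is then touched from inside, with speed $\partial_tb/\sqrt{1+|\nabla b|^2}$. Now \eqref{eq:weak} and \eqref{eq:lower} give
\[
\partial_tb\ge c'\mu-C'm\zeta-C'\eta ,
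\]
with $c'$ and $C'$ independent of $c_1$ and $C_4$. But $\partial_tb\le c_1\mu-C_4m\zeta-C_4\eta$. If $c_1\le c'$ and $C_4>C'$, this is a contradiction. So $F(t)\cap B_8\subset E_i(t)$.
\end{proof}

\subsection{Improvement of flatness}

Fix $i\ne j$. A solution is \emph{$a$-flat in $Q_r$} if, for some unit vector $\nu$, we have $\{x\cdot\nu<-ar\}\subset E_i$ and $\{x\cdot\nu>ar\}\subset E_j$ within $Q_r$. Any phases may be present in the strip between these two sets.

\begin{prop}\label{prop:flat}
There is $k_0$ with the following property. Let $0\in\Gamma$ and $k\ge k_0$. If the solution is $2^{-\gamma l}$-flat in $Q_{2^{-l}}$ for $l=0,\dots,k$, then the same holds for $l=k+1$.
\end{prop}

\begin{proof}
Take counterexamples with $k\to\infty$, rescale by $2^{-k}$, and let $a=2^{-\gamma k}$. The normals at consecutive scales differ by at most $C2^{-\gamma l}$. So, after a rotation, for all $R\ge1$,
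\begin{equation}\label{eq:trap}
\{x_n<-CaR^{1+\gamma}\}\subset E_i,\qquad\{x_n>CaR^{1+\gamma}\}\subset E_j\qquad\text{within }Q_R .
\end{equation}
For $R>2^k$ this statement is empty.

Pass to a subsequence along which the images of $E_i^c\cap\{t\le0\}$ and $E_j^c\cap\{t\le0\}$ under $x_n\mapsto x_n/a$ converge. Let $\underline h(x',t)$ be the lowest height of the first limit over $(x',t)$, and $\overline h(x',t)$ the greatest height of the second. The function $\underline h$ is lower semicontinuous and $\overline h$ is upper semicontinuous. Both limits contain the limit points of $\Gamma$, so $\underline h\le\overline h$. Both functions are bounded by $CR^{1+\gamma}$ on $B_R'\times(-R^{1+\alpha},0]$.

\smallskip
\emph{Step 1: $\underline h=\overline h$.} Suppose that at $(x_0',t_0)$ their values satisfy $g=\overline h_0-\underline h_0>0$, and let $\theta>0$. There is $\rho>0$ such that, for large $k$, within distance $\rho$ of $(x_0',0,t_0)$ and for $t\le0$,
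\[
\{x_n<a(\underline h_0-\theta)\}\subset E_i,\qquad\{x_n>a(\overline h_0+\theta)\}\subset E_j .
\]
Fix $r$ much smaller than $\rho$, and let
\[
S=B_r'(x_0')\times\big(a(\underline h_0+g/3),\,a(\underline h_0+2g/3)\big).
\]
At each time one of $E_i$ and $E_j$ covers at most half of $S$. By symmetry, and along a subsequence, we may assume that $E_j$ does so for half of the times in $(t_0-2r^{1+\alpha},t_0-r^{1+\alpha})$.

Rescale by $r$ around $(x_0',a(\underline h_0-\theta))$. Apply Lemma \ref{lem:growth} between the times $t_0-2r^{1+\alpha}$ and $\min\{0,t_0+r^{1+\alpha}\}$, with $\delta=ag/(3r)$. By \eqref{eq:trap} and $\gamma<\alpha$, we can take $\eta=C_\rho ar^\alpha$. At the times just selected, $\mu\ge c\delta$. For $l=j$ this is how they were selected. For $l\ne j$ it holds because $E_j$ fills most of the upper half ball. We conclude that near $(x_0',0,t_0)$
\[
E_i\supset\{x_n<a(\underline h_0-\theta+cg-C_\rho r^{1+\alpha})\}.
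\]
If $\theta<cg/2$ and $r$ is small, this contradicts the definition of $\underline h_0$. So $h=\underline h=\overline h$ is continuous.

\smallskip
\emph{Step 2: $\partial_th=c_0\mathcal Jh$ for $t<0$.} Let $b$ be smooth. Suppose that $h-b$ has a strict minimum over $\overline{B_R'}\times[t_1,t_2]$ at an interior point $(x_0',t_0)$, where $|x_0'|<R/2$ and $-R^{1+\alpha}<t_1<t_2<0$. A vertical translate of the subgraph of $ab$ then touches $E_i$ from inside, at points that converge to $(x_0',0,t_0)$.

In \eqref{eq:lower}, take for $F$ this subgraph over $B_R'$, and elsewhere the half-space below the contact point. Use \eqref{eq:trap} and the expansion in \eqref{eq:graph}, divide \eqref{eq:weak} by $a$, and let $k\to\infty$. We obtain
\[
\partial_tb(x_0',t_0)\ge c_0\PV\int_{B_R'}\frac{b(y',t_0)-b(x_0',t_0)}{|y'-x_0'|^{n+\alpha}}\,dy'-CR^{\gamma-\alpha}.
\]
Let $b$ approach $h$ outside a neighborhood of the contact point, and let $R\to\infty$. This shows that $h$ is a viscosity supersolution. The same argument for $E_j$ shows that it is a subsolution.

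\smallskip
\emph{Step 3: conclusion.} Let $P_t$ be the heat kernel of $c_0\mathcal J$. The functions $\eta e^{Ct}\langle x'\rangle^{1+\gamma'}$, with $\eta>0$ and $\gamma<\gamma'<\alpha$, are strict supersolutions that grow faster than $h$. Using them as penalizations, we get $h(t)=P_{t+T}*h(-T)$ for $t>-T$. Since $|D^2P_1|\le C\langle x'\rangle^{-n-\alpha}$, scaling gives $|D^2h(x',t)|\le CT^{\frac{\gamma-1}{1+\alpha}}$ for large $T$.

So $h$ is affine in $x'$, and hence independent of $t$. Also $h(0,0)=0$, because $0\in\Gamma$. Thus $h=q\cdot x'$ for some $q$, and the rescaled solutions are $o(a)$-flat in $Q_{1/2}$ in the direction of $(-aq,1)$. They are therefore not counterexamples.
\end{proof}

\begin{cor}\label{cor:epsreg}
There is $a_0>0$ such that, if $\{x_n<-a_0\}\subset E_i$ and $\{x_n>a_0\}\subset E_j$ within $B_2\times(-2,2)$, then all points of $\Gamma\cap(B_{1/2}\times(-1,1))$ are regular.
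\end{cor}

\begin{proof}
Take $k_0$ large and then $a_0$ small. Around each point of $\Gamma\cap(B_1\times(-1,1))$, the hypothesis of Proposition \ref{prop:flat} holds for $l\le k_0$ with normal $e_n$. By induction it holds for all $l$. The normals converge at the rate $2^{-\gamma l}$, to a vector close to $e_n$.

So a vertical segment through the point has $E_i$ below it and $E_j$ above it. Moreover, in the backward cylinder of radius $r$ the front lies within $Cr^{1+\gamma}$ of a fixed plane. Hence $\Gamma$ is a graph, of class $C^{1,\gamma}$ in $x'$ and H\"older continuous in $t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:structure}(i)]
Let $E_i$ be touched from inside at $(0,0)$, with inner normal $-e_n$, and let $(E_k^r)$ be the solution rescaled by $r$. For $-2\le t\le0$ and small $r$,
\[
E_i^r(t)\supset B_{c/r}\cap\{x_n<-C(r|x|^2+r^\alpha)\}.
\]
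After lowering the origin by $Cr^\alpha$, Lemma \ref{lem:growth} applies on this time interval with $\eta=Cr^\alpha$. Since $0\notin E_i^r(0)$, it gives $\int_{-2}^0\mu\le Cr^\alpha$. So for each fixed small $\delta$, with $U=B_7\cap\{x_n>\delta\}$,
\begin{equation}\label{eq:onephase}
\int_{-2}^0\min_{l\ne i}|U\setminus E_l^r(t)|\,dt\to0\quad\text{as }r\to0 .
\end{equation}
By Lemma \ref{lem:clear}, for small $r$ the set $\overline B_1((1+2\delta)e_n)\times[-1,-2\delta]$ lies in a single phase $E_j^r$. By \eqref{eq:onephase}, $j\ne i$. Also $B_1(-(1+2\delta)e_n)\subset E_i^r(-2\delta)$.

By Lemma \ref{lem:balls}(a), these two balls stay in their phases for $|t|\le2\delta$, with radii reduced by $C\delta$. Write $\delta=\varrho^{1+\alpha}$. Within $B_{2\varrho}$ the gap between the balls lies in $\{|x_n|\le C\varrho^{1+\alpha}\}$. Choose $\varrho$ with $C\varrho^\alpha\le a_0$ and rescale by $\varrho$. Corollary \ref{cor:epsreg} shows that $(0,0)$ is regular.

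The regular set is relatively open by definition. Given $(x,t)\in\Gamma$, choose a nearby point $(y,t')\notin\Gamma$ with $t'<t$, and a small closed ball around $y$ in the phase of that point. Move its center at constant velocity so that it reaches $x$ at time $t$. Its first contact with $\Gamma$ is a touching from inside, so it is a regular point close to $(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(ii)]
Write $Y_l=S_l\times\R^{n-2}$, with $S_l$ open. By Lemma \ref{lem:clear}, each compact subset of $Y_l\times(-\infty,0)$ lies in $E_l^r$ for small $r$.

Let $y_0\in\partial Y_i\cap\partial Y_j$ be at unit distance from the edge. Take a small space-time ball in $Y_i\times(-2,0)$ that is tangent to the interface at $(y_0,-1)$. The largest concentric open ball contained in $E_i^r$ touches $E_i^r$ from inside, at points that converge to $(y_0,-1)$, with speeds that tend to zero.

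Write $H_{il}=H[F]+\int(p_{il}(u)-\one_F)K$, where $F$ is the slice of this ball. The integrand is nonnegative, so Fatou's lemma and \eqref{eq:weak} give $\min_lH_{il}(y_0)\le0$ for the limit partition. Since $H_{il}(y_0)=+\infty$ for $l\ne j$, we get $H_{ij}(y_0)\le0$. Exchanging $i$ and $j$ gives $H_{ij}(y_0)=0$.

Now $\sigma_{ij}=\omega_i+\omega_j$ and $p_{ij}(a_k)=\omega_j/\sigma_{ij}$, so
\[
\sigma_{ij}H_{ij}(y_0)=\omega_iH[Y_i](y_0)-\omega_jH[Y_j](y_0).
\]
Compare each wedge with a half-space and integrate over $\R^{n-2}$. This gives $H[Y_l](y_0)=-C\,\Theta(\theta_l)$ for $l=i,j$, with $C=C(n,s)>0$. Doing the same on the other two interfaces proves \eqref{eq:herring}. The solution is unique because $\Theta$ is strictly decreasing and the $\omega_l$ are positive.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Let $(E_k)$ be any limit given by Theorem \ref{thm:main}, and let $\delta>0$ be small. By Duhamel's formula, for small $\ep$ we have $u_k^\ep\ge1-\delta_0$ on $F_k^{\delta/4}(0)$ at all sufficiently small positive times. Apply Lemma \ref{lem:double}(a) at all radii up to $\delta/4$. It shows that $F_k^{\delta/2}(0)\subset E_k(t)$ for all small $t>0$.

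Put $\delta(t)=\delta e^{At}$. We claim that, if $A$ is large and $\delta$ is small, the closure of $F_k^{\delta(t)}(t)$ lies in $E_k(t)$ for all $k$ and all $t\in(0,T)$. This holds for small $t$. Suppose that it first fails at time $t$. Far from the front a failure is excluded by Lemma \ref{lem:balls}(a). So, by Lemma \ref{lem:first}, all the open inclusions still hold at time $t$, and some $F_i^{\delta(t)}$ touches $E_i$ from inside at a point $x$.

Let $\bar x$ be the nearest point of the smooth front. It lies between $F_i$ and some $F_j$. Let $\bar H$ be the value of $H_{ij}$ at $\bar x$ for the smooth solution. The touching speed is $c_0\bar H-A\delta(t)$.

The fractional curvature of the sets parallel to a smooth closed hypersurface is a $C^1$ function of the point (see \cite[Proposition 2.3]{HP2}). The phases $F_k$ with $k\ne i,j$ stay at a positive distance from $\bar x$. Since the coefficients in \eqref{eq:Hij} are positive,
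\[
H_{ij}(x,t)\ge H[F_i^{\delta(t)}](x)+\sum_{k\ne i,j}p_{ij}(a_k)\int_{F_k^{\delta(t)}}K(y-x)\,dy\ge\bar H-C\delta(t),
\]
with $C$ independent of $A$ and $\delta$. For $l\ne i,j$, \eqref{eq:lower} gives
\[
H_{il}(x,t)\ge-C+\beta\int_{F_j^{\delta(t)}}K(y-x)\,dy\ge-C+c\,\delta(t)^{-\alpha}.
\]
If $A>c_0C$ and $\delta$ is small, these bounds contradict \eqref{eq:weak}. This proves the claim.

Letting $\delta\to0$ gives $F_k(t)\subset E_k(t)$. Each point of the smooth front is adjacent to two different phases, so it lies in $\Gamma(t)$. Hence $E_k(t)=F_k(t)$. \qed

\appendix

\section{Examples of admissible potentials}\label{sec:examples}

\subsection*{Example 1: The quartic potential}

Let $a_k=\sqrt{\omega_k}\,e_k$, and identify the affine hull of these points with $\R^{N-1}$. Then $\sigma_{ij}=\omega_i+\omega_j$, and the metric in barycentric coordinates is $\sum_k\omega_k\,du_k^2$. For \eqref{eq:quartic} and $w(\theta)=\theta^2(1-\theta)^2$ we find
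\[
g_k(u)=\frac{\omega_k^{-1}}{\sum_l\omega_l^{-1}}\sum_lw'(u_l).
\]
By Newton's identities,
\[
\sum_lw'(u_l)=2-6\sum_lu_l^2+4\sum_lu_l^3=12\sum_{l<p<q}u_lu_pu_q\ge12\,u_ku_j(1-u_k-u_j)
\]
for every $j\ne k$. Choose $j$ with $u_j\ge(1-u_k)/(N-1)$. This gives \eqref{eq:W} with $J=(\frac14,\frac34)$.

\subsection*{Example 2: General surface tensions}

\begin{prop}\label{prop:general}
For every simplex that satisfies \eqref{eq:acute} there are $w$ and $W$ that satisfy \eqref{eq:W}.
\end{prop}

\begin{proof}
We first construct a smooth version of $\max_k\ell_k$ on $\R^N$, with a prescribed smoothing for each pair of variables.

Let $X_1,\dots,X_N$ be independent random variables with the same smooth even density, positive exactly on $(-\frac12,\frac12)$. Let $F$ be the distribution function of $X_1-X_2$, and for $b>0$ put
\[
m_b(p,q)=\mathbb E\max(p+bX_1,q+bX_2).
\]
Then $\partial_pm_b=F((p-q)/b)$, and $m_b=\max(p,q)$ if $|p-q|\ge b$. By convexity, $m_b$ is nondecreasing in $b$.

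Fix $b=2\max\sigma_{ij}$ and $L>4b$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
M_{ij}=m_{\sigma_{ij}}(\ell_i,\ell_j),\qquad h_{ij}=m_b(\ell_i,\ell_j)-M_{ij}\in[0,b],\qquad\chi_{ij}=\prod_{k\ne i,j}\chi\Big(\frac{M_{ij}-\ell_k}L\Big),
\]
\[
M(\ell)=\mathbb E\max_k(\ell_k+bX_k)-\sum_{i<j}h_{ij}\chi_{ij}.
\]
On the support of $h_{ij}\chi_{ij}$ we have $|\ell_i-\ell_j|\le b$, and $\ell_k<\min(\ell_i,\ell_j)-2b$ for $k\ne i,j$. So these supports are disjoint, and near each of them $M=m_b(\ell_i,\ell_j)-h_{ij}\chi_{ij}$. There $\partial_kM\ge0$ for $k\ne i,j$. With $y=\ell_i-\ell_j$, we also have
\[
\partial_iM\ge(1-\chi_{ij})F(y/b)+\chi_{ij}F(y/\sigma_{ij})-\frac CLF(y/\sigma_{ij}).
\]
This is nonnegative for large $L$, because $F(y/b)\ge F(-\frac12)F(y/\sigma_{ij})$. The same holds for $\partial_jM$. Thus on all of $\R^N$ we have $\partial_kM\ge0$, $\sum_k\partial_kM=1$ and $|M-\max_k\ell_k|\le2b$. Moreover,
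\begin{equation}\label{eq:two}
M=M_{ij}\quad\text{if }\ell_k<\max(\ell_i,\ell_j)-2L\text{ for all }k\ne i,j .
\end{equation}

Now let $\ell_k(u)=a_k\cdot u-\frac12|a_k|^2$, so that $\ell_i-\ell_j=\sigma_{ij}(p_{ij}-\frac12)$. For small $\delta>0$ put
\[
W(u)=\frac{|u|^2}2-\delta M\Big(\frac{\ell(u)}\delta\Big),\qquad w'(\theta)=\theta-F\Big(\frac{\theta-1/2}\delta\Big),\quad w(0)=0 .
\]
Then $W=\frac12\min_k|u-a_k|^2+O(\delta)$, with equality in fixed neighborhoods of the wells. This gives the first line of \eqref{eq:W}. For the same reason $w$ is a double well. Also
\[
g_k(u)=\partial_kM(\ell(u)/\delta)-F\big((u_k-\tfrac12)/\delta\big).
\]
If $u_k\le\frac12-\delta$, the last term vanishes and $g_k\ge0$.

Otherwise let $u_j$ be the largest of the other coordinates. For $l\ne k,j$ we have $u_l\le(1-u_k)/2$, so \eqref{eq:pij} gives $p_{kl}\ge\frac12+\frac\beta8$ for small $\delta$. Hence \eqref{eq:two} applies to the pair $k,j$, and
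\[
g_k(u)=F\big((p_{kj}-\tfrac12)/\delta\big)-F\big((u_k-\tfrac12)/\delta\big).
\]
Since $p_{kj}\ge u_k+\beta(1-u_k-u_j)$ and $F'>0$ on $(-1,1)$, the last two lines of \eqref{eq:W} hold with $J=\{|\theta-\frac12|<\delta/2\}$.
\end{proof}

\end{document}
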